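\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[scale=0.76]{geometry}
\newtheorem*{thm*}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lem}[propo]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathbb P}
\newcommand{\GG}{\mathbf G}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\sL}{\mathscr L}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sR}{\mathscr R}
\newcommand{\sS}{\mathscr S}
\newcommand{\HOM}{\mathscr H\!om}
\newcommand{\EXT}{\mathscr E\!xt}
\newcommand{\END}{\mathscr E\!nd}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{\mathbf{Gr}}

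\begin{document}

\title[The Hilbert scheme at special degeneracy loci]{The Hilbert scheme at special degeneracy loci of twisted differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $4\le m\le n-2$ and in characteristic zero, Tanturri showed that taking degeneracy loci maps the Grassmannian of $m$-dimensional spaces of sections of $\Omega_{\pp^{n-1}}(2)$ birationally onto a component of the Hilbert scheme. We prove that this map is an open immersion on the set of all spaces whose degeneracy locus has the expected dimension and is a local complete intersection in codimension two, and that ``two'' cannot be replaced by ``one''. The immersion theorem holds in every characteristic, except for $(m,n)=(4,8)$ in characteristic three. In characteristic zero we extend it, with a complete list of exceptions, to all globally generated bundles $\Omega^p(d)$ and all loci of dimension and codimension at least two.
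\end{abstract}

\maketitle

\section{Introduction}

The projected Veronese surface in $\pp^4$, the elliptic sextic scroll in $\pp^5$ and the Palatini threefold are all degeneracy loci of $m$ sections of $\Omega_{\pp^{n-1}}(2)$. The question whether such a locus determines the space of sections, and whether its deformations are again degeneracy loci, goes back to Castelnuovo and Fano; see \cite{Me} for its history. It was studied by Bazan and Mezzetti \cite{BM} for $(m,n)=(3,6)$, by Fania and Mezzetti \cite{FM} for $(4,6)$, including degenerate Palatini threefolds, and by Faenzi and Fania \cite{FF1} for even $n$ and smooth loci.

We consider the question for all bundles of twisted forms. Let $V$ be an $n$-dimensional vector space over an algebraically closed field $\mathbf k$, let $\pp=\mathbf P(V)$ and $N=n-1$, and let
\[
E=\Omega^p_{\pp}(d),\qquad 1\le p\le N-1,\quad d\ge p+1,
\]
a globally generated bundle of rank $e=\binom Np$. For $W\in\GG=\Gr(m,H^0(E))$, let $X_W$ be the scheme defined by the maximal minors of $W\otimes\OO_\pp\to E$. Its expected codimension and dimension are
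\[
c=|m-e|+1,\qquad \delta=N-c .
\]
\emph{We always assume $c\ge2$ and $\delta\ge2$.} On the open set $\GG^\circ=\{W:\dim X_W\le\delta\}$ there is a morphism
\[
\rho:\GG^\circ\longrightarrow\Hilb(\pp),\qquad W\longmapsto X_W .
\]

The most complete result so far is due to Tanturri \cite{T1}. It concerns $E=\Omega_\pp(2)$, with $3\le m\le n-2$ and $\operatorname{char}\mathbf k=0$. If $m\ge4$ or $(m,n)=(3,5)$, then $\rho$ is birational onto a generically smooth component $\mathcal H$ of $\Hilb(\pp)$. If $m=3$ and $n\ge7$, its image is not dense in a component. For $(m,n)=(3,6)$ it has degree four \cite{BM}.

These statements concern a general $W$, and give no information on a given one. Let $\GG_j\subseteq\GG^\circ$ be the set of those $W$ for which $X_W$ is a local complete intersection in codimension $j$. The sets $\GG_2\subseteq\GG_1$ are open and dense. The first contains all $W\in\GG^\circ$ with $X_W$ nonsingular in codimension two, and the second all those with $X_W$ normal. Neither reducedness nor irreducibility is required. We write $\TT$ for the tangent bundle of $\pp$.

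\begin{thm*}\leavevmode
\begin{enumerate}[label=\textup{\roman*.}]
\item Let $E=\Omega_\pp(2)$, in any characteristic, and let $4\le m\le n-2$, or $(m,n)=(3,5)$, or $n\le m\le 2n-5$. Then $\rho$ is unramified on $\GG_1$. Moreover:
\begin{itemize}
\item[\textup{i.a.}] unless $(m,n)=(4,8)$ and $\operatorname{char}\mathbf k=3$, the map $\rho:\GG_2\to\Hilb(\pp)$ is an open immersion; if $c=2$, so is $\rho:\GG^\circ\to\Hilb(\pp)$;
\item[\textup{i.b.}] if $(m,n)=(4,8)$ and $\operatorname{char}\mathbf k=3$, the tangent space to $\Hilb(\pp)$ has dimension $\dim\GG+1=97$ at every point of $\rho(\GG_2)$.
\end{itemize}
\item Let $\operatorname{char}\mathbf k=0$ and $E=\Omega_\pp^p(d)$. Then $\rho$ is an open immersion on $\GG_2$, and on $\GG^\circ$ if $c=2$, with the following exceptions:
\begin{itemize}
\item[\textup{ii.a.}] $E=\TT$ or $E=\Lambda^2\TT$;
\item[\textup{ii.b.}] $n\ge6$ and $(E,m)=(\Omega_\pp(2),3)$ or $\big(\Lambda^2\TT(-2),\binom n2-3\big)$.
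\end{itemize}
In these cases $\rho$ is not an open immersion on any non-empty open set.
\item Let $\operatorname{char}\mathbf k=0$ and $E=\Omega_\pp(2)$. If $m\ge4$ and $n=m+3$, then $\rho$ is not an open immersion on $\GG^\circ$. If $m=4$, and $n=7$ or $n\ge8$ is even, there is $W\in\GG_1$ such that $\Hilb(\pp)$ is singular at $X_W$.
\end{enumerate}
\end{thm*}

The differential of $\rho$ is computed in Propositions \ref{palatini}, \ref{scrolls} and \ref{others}, and parts i and ii are deduced in Sect.~\ref{secinj}. Part iii follows from Propositions \ref{ex1} and \ref{ex2}.

Thus, outside the listed exceptions, \emph{every} $W\in\GG_2$ gives a smooth point of the Hilbert scheme, of dimension $m(h^0(E)-m)$. It is the only point of $\GG_2$ with that degeneracy locus, and each small deformation of $X_W$ comes from a unique deformation of $W$. One might expect this on all of $\GG^\circ$. Part iii disproves that expectation for loci of every dimension $\delta\ge3$, and shows that $\GG_2$ cannot in general be enlarged to $\GG_1$. For $m=n\ge5$, part i also answers a case of \cite[Question 2]{Me} which is recalled as open in \cite{BCV}.

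From \cite{FF1,FF2,T1} we borrow the sheaf $\sF$ approximating the normal sheaf, the use of a Koszul complex to compute its cohomology, and the recovery of the cokernel of the map from $\omega_X$. Our comparison of $\sF$ with the normal sheaf is close to the work of Kleppe and Mir\'o-Roig on graded determinantal rings \cite{Kl,KM}, and for $c=2$ it goes back to \cite{El}. Other criteria for a bundle map to be determined by its degeneracy scheme are given in \cite{AC}. Our approach is to compute the exact difference between the two sheaves. Its vanishing makes $\rho$ \'etale, also over $\mathbb Z$, and \'etaleness carries injectivity from general points in characteristic zero to all points in all characteristics.

Sect.~\ref{secpre} contains preliminaries, Sect.~\ref{secnormal} the description of the normal sheaf, and Sect.~\ref{secdiff} the cohomology computations. Injectivity is proved in Sect.~\ref{secinj}, and the counterexamples are built in Sect.~\ref{secex}.

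We do not decide whether the Hilbert scheme is smooth at every normal $X_W$, nor whether $\rho$ is injective on all of $\GG^\circ$. Hypersurfaces, curves and points are not considered; for two sections of $\Omega_\pp(2)$ see \cite{T2}.

\section{Preliminary constructions}\label{secpre}

\subsection{Notation, dimensions and singularities}
Points of $\pp$ are lines in $V^*$, and $\mathbf P_{\rm sub}(A)$ denotes the bundle of lines in a vector bundle $A$. Let $\varphi:A\to B$ be the map $W\otimes\OO\to E$ if $m<e$, and its transpose $E^*\to W^*\otimes\OO$ if $m>e$. The ranks of $A$ and $B$ satisfy $a\ge3$ and $b=a+c-1$. Put
\[
X=X_W,\qquad \sL=\coker(\varphi^t:B^*\to A^*),\qquad \kappa=\omega_\pp\otimes\det B\otimes\det A^* .
\]

Let $W\in\GG^\circ$. We use the following facts from \cite[\S A2.6]{Ei}. The sheaves $\OO_X$ and $\sL$ are resolved by the Eagon--Northcott and Buchsbaum--Rim complexes. The terms of the latter are
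\[
L_0=A^*,\quad L_1=B^*,\quad L_i=\Lambda^{a+i-1}B^*\otimes\det A\otimes D^{i-2}A\quad(2\le i\le c),
\]
where $D$ denotes divided powers. The sheaves $S^i\sL$ for $0\le i\le c-1$, with $S^0\sL=\OO_X$, are maximal Cohen--Macaulay $\OO_X$-modules, and
\begin{equation}\label{canon}
\omega_X\cong S^{c-1}\sL\otimes\kappa .
\end{equation}

Let $\Sigma\subset X$ be the locus where $\varphi$ has corank at least two. Off $\Sigma$, the map $\varphi$ is locally the sum of an isomorphism and a column of $c$ functions. There $X$ is a local complete intersection and $\sL$ is invertible on $X$. At points of $\Sigma$, the scheme $X$ is not Gorenstein, by (\ref{canon}). Hence $W\in\GG_j$ if and only if $\operatorname{codim}_X\Sigma>j$, which is an open condition. For general $W$, the locus of corank $t$ is empty or has codimension $t(t+c-1)$ in $\pp$. So $\GG_2$ is dense.

\subsection{The Koszul complex}
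Let $q:\PP=\mathbf P_{\rm sub}(A)\to\pp$, with tautological bundle $\OO(-1)\subset q^*A$ and relative tangent bundle $\TT_q$. On $\PP$, twists refer to this line bundle, and we omit $q^*$. The map $\varphi$ gives a section $s$ of $B(1)$, with zero scheme $Y$ and Koszul complex $K$, where $K_j=\Lambda^jB^*(-j)$.

The Eagon--Northcott and Buchsbaum--Rim complexes represent the direct images of $K$ and $K(1)$ \cite[Appendix B.2]{La}. Thus, for every $W\in\GG^\circ$, and whether or not $K$ is exact,
\[
Rq_*K\cong\OO_X,\qquad Rq_*K(1)\cong\sL .
\]
By (\ref{canon}), $\sL$ is a faithful $\OO_X$-module, so the natural map $\OO_X\to A\otimes\sL$ is injective. Let $\sJ$ be its cokernel. The relative Euler sequence gives
\begin{equation}\label{J}
Rq_*(K\otimes\TT_q)\cong\sJ .
\end{equation}

The bundle $\TT_q(-j)$, for $j\ge0$, has at most one non-zero direct image. It lies in degree $0$ for $j=0,1$, in degree $a-2$ for $j=a$, and in degree $a-1$ for $j\ge a+2$. There is none for the other values of $j$. The resulting contributions to (\ref{J}), indexed by homological degree, are
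\begin{gather*}
J_0=\END(A)/\OO,\qquad J_1=A\otimes B^*,\qquad J_2=\Lambda^aB^*\otimes\det A,\\
J_i=\Lambda^{a+i-1}B^*\otimes\det A\otimes\frac{A\otimes D^{i-2}A}{D^{i-1}A}\qquad(3\le i\le c).
\end{gather*}
For any vector bundle $M$ on $\pp$ we therefore have spectral sequences
\begin{equation}\label{ss}
H^k(J_i)\Rightarrow H^{k-i}(\sJ),\qquad H^k(M\otimes L_i)\Rightarrow H^{k-i}(M\otimes\sL).
\end{equation}

\subsection{Hilbert schemes and Grassmannians}
The Eagon--Northcott complex shows that the $X_W$ form a flat family over $\GG^\circ$. The Grassmannian, its open subsets $\GG^\circ$ and $\GG_j$, and $\rho$ are all defined over $\mathbb Z$. The bundle $E$ is exceptional: $\End(E)=\mathbf k$ and $H^k(\END E)=0$ for $k>0$. In particular
\[
T_W\GG=\Hom(W,H^0(E)/W)=\Hom(A,B)/\big(\varphi\End(A)+\End(B)\varphi\big).
\]

\begin{lem}\label{etale}
Let $S$ be an open subscheme of $\Spec\mathbb Z$ or the spectrum of a field of characteristic zero, and let $\GG'\subseteq\GG^\circ_S$ be open. Assume that:
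\begin{itemize}
\item on each geometric fibre over $S$, the differential of $\rho$ is bijective at all points of $\GG'$;
\item on one geometric fibre of characteristic zero, $\rho$ is injective on a dense open set.
\end{itemize}
Then $\rho:\GG'\to\Hilb(\pp_S)$ is an open immersion.
\end{lem}

\begin{proof}
Over an algebraically closed field, a morphism with smooth source and bijective differential induces isomorphisms of completed local rings. So $\rho$ is \'etale on the fibres. As $\GG'$ is flat over $S$, it is \'etale on $\GG'$.

The diagonal of $\GG'\times_{\Hilb}\GG'$ is then open and closed. Its complement $Z$ is \'etale over $\GG'$ by both projections, hence flat over $S$. If $Z$ is not empty, neither is its fibre in characteristic zero. On that fibre both projections are open maps, so the preimages of a dense open set are dense and meet. This gives distinct $W,W'$ in the set where $\rho$ is injective with $X_W=X_{W'}$, which is absurd. So $\rho$ is an \'etale monomorphism, that is, an open immersion.
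\end{proof}

\section{The normal sheaf}\label{secnormal}

Let $W\in\GG^\circ$ and $\NN=\HOM(\mathcal I_X,\OO_X)$. For a local section $\psi$ of $\HOM(A,B)$, the maximal minors of $\varphi+\varepsilon\psi$ define a flat first order deformation of $X$. This gives an $\OO_\pp$-linear map $\HOM(A,B)\to\NN$ which kills $\varphi\END(A)+\END(B)\varphi$. It therefore factors through a map
\[
\nu:\sF=\coker(A\otimes\sL\to B\otimes\sL)\longrightarrow\NN .
\]
The differential $d\rho_W$ is the composition $T_W\GG\to H^0(\sF)\to H^0(\NN)$. The local form of $\varphi$ shows that $\nu$ is an isomorphism off $\Sigma$. Set
\[
\sS=\ker(\sL\otimes S^{c-2}\sL\to S^{c-1}\sL),
\]
a sheaf supported on $\Sigma$.

\begin{propo}\label{normal}
If $W\in\GG_1$, or if $c=2$, the sequence
\begin{equation}\label{JF}
0\to\sJ\to B\otimes\sL\to\sF\to0
\end{equation}
is exact. If $W\in\GG_1$, then $\nu$ is injective, and its cokernel $\sR$ satisfies
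\[
\sR\cong\EXT^2_X(\sS\otimes\kappa,\omega_X),\qquad H^0(\sR)\cong H^{\delta-2}(\sS\otimes\kappa)^* .
\]
If $W\in\GG_2$, or if $c=2$, then $\nu$ is an isomorphism.
\end{propo}

\begin{proof}
The kernel of $A\otimes\sL\to B\otimes\sL$ is $\END(\sL)$, so (\ref{JF}) amounts to $\END(\sL)=\OO_X$. For $c=2$ this follows from (\ref{canon}). For $W\in\GG_1$ it holds because both sheaves are $S_2$ and they agree off $\Sigma$.

Let $W\in\GG_1$ and write $M^\vee=\HOM_X(M,\omega_X)$. Again by the $S_2$ property, multiplication gives an isomorphism $S^{c-2}\sL\otimes\kappa\cong\sL^\vee$. The dual of $\OO_X\to A\otimes\sL$ is thus the multiplication map
\[
A^*\otimes S^{c-2}\sL\otimes\kappa\longrightarrow S^{c-1}\sL\otimes\kappa ,
\]
which is onto. Hence $\sJ$ is maximal Cohen--Macaulay, and $\sJ^\vee$ is the kernel of this map. Dualizing (\ref{JF}), we find $\EXT^k_X(\sF,\omega_X)=0$ for $k\ge2$, and
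\[
\EXT^1_X(\sF,\omega_X)=\coker(B^*\otimes S^{c-2}\sL\otimes\kappa\to\sJ^\vee)=\sS\otimes\kappa .
\]
So there is a triangle $\sF^\vee\to R\HOM_X(\sF,\omega_X)\to\sS\otimes\kappa[-1]$. Dualizing it gives the exact sequence
\[
\EXT^1_X(\sS\otimes\kappa,\omega_X)\to\sF\to\sF^{\vee\vee}\to\EXT^2_X(\sS\otimes\kappa,\omega_X)\to0 .
\]
The sheaves $\sF^{\vee\vee}$ and $\NN$ are $S_2$ and are identified by $\nu$ off $\Sigma$. Thus the middle arrow is $\nu$. Now $\EXT^k_X(\sS\otimes\kappa,\omega_X)=0$ for $k<\operatorname{codim}_X\Sigma$. This proves that $\nu$ is injective with the stated cokernel, and that it is bijective for $W\in\GG_2$. The formula for $H^0(\sR)$ follows from the same vanishing and Serre duality.

Finally let $c=2$. Locally, every deformation of $X$ is obtained by deforming its Hilbert--Burch matrix \cite{El}, so $\nu$ is onto. The Hilbert--Burch resolution gives $\EXT^1(\mathcal I_X,\mathcal I_X)\cong\sF$. It also shows that the map $\EXT^1(\mathcal I_X,\mathcal I_X)\to\EXT^1(\mathcal I_X,\OO_\pp)$ is a twist of the multiplication $\sL\otimes\mathcal I_X\to\sL$, which is zero. Hence $\NN\cong\EXT^1(\mathcal I_X,\mathcal I_X)\cong\sF$. A surjection between isomorphic coherent sheaves is an isomorphism.
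\end{proof}

\section{The differential of $\rho$}\label{secdiff}

Throughout this section, either $W\in\GG_1$, or $c=2$ and $W\in\GG^\circ$.

\begin{lem}\label{crit}
Assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H^i(J_i)=0$ for $i\ge1$;
\item $H^i(B\otimes L_i)=0$ for $i\ge1$, and $H^{i-1}(B\otimes L_i)=0$ for $i\ge2$.
\end{enumerate}
Then the sequences
\begin{gather}
\End(B)\to\Hom(A,B)\to H^0(B\otimes\sL)\to0,\label{BL}\\
0\to T_W\GG\to H^0(\sF)\to H^1(\sJ)\to H^1(B\otimes\sL)\label{main}
\end{gather}
are exact. In particular, $T_W\GG\cong H^0(\sF)$ if moreover
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item $H^{i+1}(J_i)=0$ for $i\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{ss}), condition (b) gives (\ref{BL}). Condition (a) and $H^1(\OO_\pp)=0$ show that $\End(A)\to H^0(\sJ)$ is onto. Thus $T_W\GG=H^0(B\otimes\sL)/H^0(\sJ)$, and (\ref{main}) is the cohomology sequence of (\ref{JF}). Condition (c) gives $H^1(\sJ)=0$.
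\end{proof}

\subsection{The bundle $\Omega_\pp(2)$}
Here $E=\Omega_\pp(2)$, $H^0(E)=\Lambda^2V$, $\kappa=\OO_\pp(-2)$, and the characteristic is arbitrary. Bott's formula for the bundles $\Omega_\pp^r(t)$ holds in every characteristic.

\begin{lem}\label{bott}
For $1\le j\le n-1$, the group $H^k(\Lambda^jE^*)$ vanishes unless $n=2j$ and $k=j-1$. For $4\le j\le n-1$, the group $H^k(E\otimes\Lambda^jE^*)$ vanishes unless $n\in\{2j-2,2j-1\}$ and $k=j-2$. For even $n$, all the non-zero groups are one-dimensional.
\end{lem}

\begin{proof}
Apply Bott's formula to $\Lambda^jE^*=\Omega_\pp^{n-1-j}(n-2j)$ and to the last two terms of
\[
0\to E\otimes\Lambda^jE^*\to V\otimes\Omega_\pp^{n-1-j}(n-2j+1)\to\Omega_\pp^{n-1-j}(n-2j+2)\to0.\qedhere
\]
\end{proof}

\begin{propo}\label{palatini}
Let $4\le m\le n-2$ or $(m,n)=(3,5)$. Then $T_W\GG\to H^0(\sF)$ is bijective, unless $(m,n)=(4,8)$ and $\operatorname{char}\mathbf k=3$. In that case it is injective with one-dimensional cokernel.
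\end{propo}

\begin{proof}
The bundle $A$ is trivial. So $J_0,J_1,J_2$ are direct sums of copies of $\OO$, $E^*$, $\Lambda^mE^*$ respectively. The bundles $J_i$ for $i\ge3$ and $L_i$ for $i\ge2$ are direct sums of copies of $\Lambda^{m+i-1}E^*$. By Lemma \ref{bott}, conditions (a) and (b) hold. So does (c), except that $H^3(J_2)\ne0$ for $(m,n)=(4,8)$.

In this last case we compute the last arrow of (\ref{main}). Let $C$ be the cone of $K\to K\otimes A(1)$. Composing this map with $\varphi$ gives multiplication by $s$, from $K$ to $K\otimes B(1)$. The latter is null-homotopic through
\[
h(\eta)=\sum_i(e_i^*\wedge\eta)\otimes e_i ,
\]
where $(e_i)$ is a local frame of $B$. So $h$ and $\varphi$ define a morphism of complexes $C\to K\otimes B(1)$. Its direct image is the inclusion $\sJ\to B\otimes\sL$.

Now $\PP=\pp^3\times\pp$. Apply the K\"unneth formula and Lemma \ref{bott} to the terms of the two complexes. Apart from global sections in homological degrees $0$ and $1$, each complex has just one non-zero cohomology group, an $H^6$ in homological degree $5$. These groups are
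\[
H^3(\OO_{\pp^3}(-4))\otimes H^3(\Lambda^4E^*)\quad\text{and}\quad H^3(\OO_{\pp^3}(-4))\otimes H^3(E\otimes\Lambda^5E^*).
\]
Hence $H^1(\sJ)\to H^1(B\otimes\sL)$ is the map of one-dimensional spaces induced by $h:\Lambda^4E^*\to E\otimes\Lambda^5E^*$. Up to sign, $h$ is the comultiplication $\Omega^3_\pp\to\Omega^1_\pp\otimes\Omega^2_\pp$. Its composition with the wedge product is multiplication by $3$. The wedge product $H^3(\Omega^1_\pp\otimes\Omega^2_\pp)\to H^3(\Omega^3_\pp)$ is an isomorphism, because the cube of the hyperplane class generates the target. So our map vanishes exactly in characteristic $3$.
\end{proof}

\begin{propo}\label{scrolls}
Let $n\le m\le2n-5$. Then $T_W\GG\to H^0(\sF)$ is bijective.
\end{propo}

\begin{proof}
Now $\PP$ is the flag variety of points and lines of $\pp$. Let $\pi:\PP\to\Gr(2,V^*)$ be the second projection, a $\pp^1$-bundle. Then $\OO(1)$ is the pull-back of the Pl\"ucker bundle, and $K$ is the pull-back of the Koszul complex of $W\subset\Lambda^2V$.

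On the fibres of $\pi$, the bundle $\TT_q$ restricts to $\OO_{\pp^1}(-1)^{n-2}$. By (\ref{J}), $\sJ$ has no cohomology, so $H^0(\sF)=W^*\otimes H^0(\sL)$. Line bundles on the Grassmannian have no intermediate cohomology, and $K$ has length $m<2n-4=\dim\Gr(2,V^*)$. Therefore $H^0(\sL)=\mathbb H^0(K(1))=\Lambda^2V/W$.
\end{proof}

\subsection{The other bundles}
Here $\operatorname{char}\mathbf k=0$, and
\begin{equation}\label{excl}
E\notin\{\Omega_\pp(2),\ \Lambda^2\TT(-2),\ \TT(-1),\ \TT\}.
\end{equation}
With $t=d-p$, this means that $t=1$ forces $2\le p\le N-3$, and that $p=N-1$ forces $t\ge3$.

\begin{lem}\label{vanish}
For $2\le i\le c$, the bundles $J_i$, $A\otimes L_i$ and $B\otimes L_i$ have no cohomology in degrees $k\le i+1$.
\end{lem}

\begin{proof}
They are direct sums of irreducible homogeneous bundles $F=S_\mu(\Omega_\pp(1))(r)$, with $\mu_1\ge\dots\ge\mu_N$. The largest degree in the splitting of $F$ on a line is $r-\mu_N$. By Bott's theorem, if $H^k(F)\neq0$ and $k<N$, then $r+k\ge\mu_{k+1}\ge\mu_N$. Since $i+1<N$, it suffices to show that our bundles split on a line with all degrees at most $-(i+2)$.

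On a line, $E$ splits as $\OO(t)^u\oplus\OO(t-1)^v$, with $u=\binom{N-1}p$ and $v=\binom{N-1}{p-1}$. Let $\sigma_j$ be the sum of the $j$ smallest degrees, and put $m_0=e-N+3$. We claim that
\begin{equation}\label{sigma}
\sigma_{m_0}\ge4,\qquad\sigma_{m_0+1}-t\ge4 .
\end{equation}
If $p\le N-2$, then $u\ge N-1$ and both numbers equal $(t-1)v+t(u-N+3)$. This is at least $5$ for $t\ge2$. For $t=1$ it is at least $4$, since then $N\ge5$ and $u\ge\binom{N-1}2\ge N+1$. If $p=N-1$, then $m_0=3$ and $t\ge3$, so $\sigma_3=3(t-1)\ge6$ and $\sigma_4-t\ge3t-4\ge5$. This proves (\ref{sigma}). It follows that $\sigma_{j+1}>\sigma_j$ for $j\ge m_0$.

If $m<e$, then $m\ge m_0$ because $c\le N-2$. The degrees of $J_2$ are at most $-\sigma_m\le-4$. Those of the remaining bundles are at most $t-\sigma_{m+i-1}\le-(i+2)$.

If $m>e$, then $B$ is trivial and $A$ has non-positive degrees. All our bundles have the factor $\det A$, whose degree is $-\sigma_e\le-(4+N-3)\le-(i+2)$.
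\end{proof}

\begin{propo}\label{others}
Assume \textup{(\ref{excl})}. The map $T_W\GG\to H^0(\sF)$ is bijective if $E\ne\Lambda^2\TT$. If $E=\Lambda^2\TT$, it is injective with $m$-dimensional cokernel.
\end{propo}

\begin{proof}
The terms with $i\ge2$ in Lemma \ref{crit} vanish by Lemma \ref{vanish}. The bundles $J_0$, $B\otimes L_0$ and $B\otimes L_1=\END(B)$ have no $H^1$ or $H^2$. Finally $J_1=(E^*)^{\oplus m}$, where $E^*=\Omega_\pp^{N-p}(N+1-d)$. Thus $H^1(J_1)=0$, as $E\neq\TT$, and $H^2(J_1)=0$ unless $E=\Lambda^2\TT$.

So (a) and (b) hold, and so does (c) if $E\ne\Lambda^2\TT$. If $E=\Lambda^2\TT$, the same vanishings and (\ref{ss}) give $H^1(\sJ)=H^2(J_1)=\mathbf k^m$ and $H^1(B\otimes\sL)=0$. We conclude by (\ref{main}).
\end{proof}

\section{Injectivity of $\rho$}\label{secinj}

By Lemma \ref{etale}, we only need injectivity for general $W$ over $\mathbb C$. For such $W$, the scheme $Y$ is smooth of dimension $\delta$, and $q$ induces an isomorphism $Y\setminus q^{-1}\Sigma\cong X\setminus\Sigma$ under which $\OO(1)$ corresponds to $\sL$. The preimage of the locus of corank $t$ has codimension $(t-1)(t+c-1)$ in $Y$. So $q^{-1}\Sigma$ has codimension at least three.

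The following is Sommese's argument \cite{So} for the Lefschetz theorem, with ampleness replaced by semismallness as in \cite{GM}.

\begin{lem}\label{lef}
Assume \textup{(\ref{excl})}, and let $W$ be general over $\mathbb C$. Then $\Pic(Y)$ is torsion-free.
\end{lem}

\begin{proof}
We first check that the map $f:\mathbf P_{\rm sub}(E^*)\to\mathbf P(H^0(E))$ is semismall. If $d\ge p+2$, then $E$ is ample and $f$ is finite.

Let $d=p+1$, so that $p\ge2$ and $r=N-p\ge3$. The fibre of $E^*$ at $x$ is $x\wedge\Lambda^pV^*\subset\Lambda^{p+1}V^*$. So the fibre of $f$ over a multivector is the projective space of vectors dividing it. The multivectors divisible by $j$ independent vectors form a set of dimension at most $j(n-j)+\binom{n-j}r-1$. Put
\[
g(j)=j(n-j)+\tbinom{n-j}r-1+2(j-1),\qquad1\le j\le p+1 .
\]
Then $g(1)=\dim\mathbf P_{\rm sub}(E^*)$, and we need $g(j)\le g(1)$. We have
\[
g(j+1)-g(j)=n-2j+1-\tbinom{n-j-1}{r-1}.
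\]
For $j=1$ this is non-positive because $2\le r-1\le n-4$. For $2\le j\le p$ it is non-positive because the binomial coefficient is at least $n-j-1$.

Now consider $\mathcal Z=\mathbf P_{\rm sub}(A)\times_\pp\mathbf P_{\rm sub}(B^*)=\mathbf P_{\rm sub}(E^*)\times\pp^{m-1}$. The map $\varphi$ gives a section of $\OO(1,1)$ on $\mathcal Z$. Its non-vanishing locus $\mathcal U$ is a bundle of affine spaces over $\PP\setminus Y$. By the above, $\mathcal U$ has a proper semismall map to an affine variety. For a prime $\ell$, the $i$-th direct image of $\mathbb Z/\ell$ under this map is supported in dimension at most $\dim\mathcal Z-i$. Artin's vanishing theorem and the Leray spectral sequence give
\[
H^k(\PP\setminus Y,\mathbb Z/\ell)=H^k(\mathcal U,\mathbb Z/\ell)=0\qquad\text{for }k>\dim\mathcal Z=N+a+b-2 .
\]
As $\dim\PP=N+a-1$, Poincar\'e duality yields $H^k_c(\PP\setminus Y,\mathbb Z/\ell)=0$ for $k\le\delta$, in particular for $k\le2$. So $Y$ is connected and $H^1(Y,\mathbb Z/\ell)=H^1(\PP,\mathbb Z/\ell)=0$. By the Kummer sequence, $\Pic(Y)$ has no $\ell$-torsion.
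\end{proof}

\begin{propo}\label{geninj}
Over $\mathbb C$, the map $\rho$ is injective on a dense open set if \textup{(\ref{excl})} holds, and also if $E=\Omega_\pp(2)$ and $n\le m\le2n-5$.
\end{propo}

\begin{proof}
Assume (\ref{excl}), and let $W,W'$ be general in the above sense, with the same degeneracy locus $X$. Both define the same $\Sigma$, namely the non-Gorenstein locus of $X$. By (\ref{canon}), the $(c-1)$-th powers of $\sL$ and $\sL'$ agree in $\Pic(X\setminus\Sigma)=\Pic(Y)$. By Lemma \ref{lef}, $\sL'\cong\sL$ on $X\setminus\Sigma$. As both sheaves are $S_2$, they are isomorphic on $X$.

We have $H^i(A\otimes L_i)=0$ for $i\ge1$, by Lemma \ref{vanish} and $H^1(E^*)=0$. So the isomorphism lifts to a non-zero $\alpha\in\End(A^*)$. By (\ref{BL}), $\alpha\varphi'^{\,t}=\varphi^t\beta$ for some $\beta\in\End(B^*)$. Here $\beta\ne0$, since $\varphi'^{\,t}$ is generically onto. One of $\alpha,\beta$ is an endomorphism of $E$ or $E^*$, hence a non-zero scalar. So one of $W,W'$ contains the other, and $W=W'$.

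In the second case $Y=\pi^{-1}(Z)$, where $Z\subset\Gr(2,V^*)$ is the linear section defined by $W$. It is smooth, connected and of positive dimension, and $W$ is the space of linear forms vanishing on it. By (\ref{canon}), $\omega_X(2)$ restricts on $X\setminus\Sigma$ to $\pi^*\OO_Z(c-1)$. The closures of the general fibres of the map given by its complete linear system are therefore the lines parametrized by $Z$. So $X$ determines $Z$, and hence $W$.
\end{proof}

\begin{proof}[Proof of part \textup{i} of the Theorem]
By Propositions \ref{normal}, \ref{palatini} and \ref{scrolls}, the map $d\rho_W$ is injective for $W\in\GG_1$, and i.b holds. Outside the case of i.b, it is bijective for $W\in\GG_2$, and for $W\in\GG^\circ$ when $c=2$. Generic injectivity over $\mathbb C$ is Tanturri's theorem for $m\le n-2$, and Proposition \ref{geninj} for $m\ge n$. Apply Lemma \ref{etale} with $S=\Spec\mathbb Z$, or with $S=\Spec\mathbb Z[1/3]$ if $(m,n)=(4,8)$.
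\end{proof}

\begin{proof}[Proof of part \textup{ii} of the Theorem]
If (\ref{excl}) holds and $E\ne\Lambda^2\TT$, combine Propositions \ref{normal}, \ref{others} and \ref{geninj} with Lemma \ref{etale} for $S=\Spec\mathbb Q$. If $E=\Lambda^2\TT$, then $h^0(\NN)=\dim\GG+m$ on $\GG_2$, so $\rho$ is not an open immersion on any non-empty open set.

For $E=\Omega_\pp(2)$, part i covers all cases except $m=3$, $n\ge6$. These are exceptions by the results of \cite{BM,T1} recalled in the introduction.

For $E=\Lambda^2\TT(-2)$, use the sequence $0\to\TT(-2)\to\Lambda^2V^*\otimes\OO\to E\to0$. It shows that $W\otimes\OO\to E$ and $\TT(-2)\to(\Lambda^2V^*/W)\otimes\OO$ have the same degeneracy scheme, also in families. So $W\mapsto W^\perp$ identifies this case with that of $\binom n2-m$ sections of $\Omega_\pp(2)$.

For $E=\TT(-1)$ and $m<N$, the locus $X_W$ is the linear space spanned by $W\subset V^*$, and the statement is clear. For $m=N+1$, the locus is empty and $\GG$ is a point.

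Finally let $E=\TT$, and let $\widetilde W\subset\End(V^*)$ be the preimage of $W\subset\End(V^*)/\mathbf k$. Then $X_W$ is the degeneracy scheme of $\widetilde W\otimes\OO\to V^*\otimes\OO(1)$. It does not change if $\widetilde W$ is replaced by $g^{-1}\widetilde W$, with $g\in\widetilde W$ invertible. These subspaces form a connected family, which is constant only if $\widetilde W$ is a subalgebra. A general $\widetilde W$ is not a subalgebra, because it is a proper subspace and two general matrices generate $\End(V^*)$. So the general fibre of $\rho$ has positive dimension.
\end{proof}

\section{Degeneracy loci with extra deformations}\label{secex}

In this section $\operatorname{char}\mathbf k=0$ and $E=\Omega_\pp(2)$. We write $V=V_1\oplus V_2$, with points $(x,y)\in V_1^*\oplus V_2^*$, and take $W\subset V_1\otimes V_2\subset\Lambda^2V$. A form $w\in W$ kills $(x,y)$ if and only if both $w(x)\in V_2$ and $w(y)\in V_1$ vanish. The group $\mathbb G_m$, acting with weights $1$ and $-1$ on $V_1$ and $V_2$, acts trivially on $W$. A local model for the phenomenon below is Pinkham's non-determinantal smoothing of the cone over the rational normal quartic \cite{Pi}.

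\subsection{Codimension three}

\begin{propo}\label{ex1}
Let $\dim V_1=m\ge4$ and $\dim V_2=3$, and let $W\subset V_1\otimes V_2$ be general of dimension $m$. Then $W\in\GG^\circ$, and $\rho$ is not an open immersion on any neighbourhood of $W$. If $m=4$, then $W\in\GG_1$ and $\Hilb(\pp)$ is singular at $X_W$.
\end{propo}

\begin{proof}
\emph{The ideal of $X$.} On the plane $\Pi=\mathbf P(V_2)$, the square matrix $w\mapsto w(y)$ has corank one along a smooth curve $\Gamma$ of degree $m$ and genus $g\ge3$, and is invertible elsewhere. It defines a line bundle $\mathscr M$ on $\Gamma$, of degree $\binom m2$, by
\begin{equation}\label{M}
0\to V_1^*\otimes\OO_\Pi(-1)\to W^*\otimes\OO_\Pi\to\mathscr M\to0 .
\end{equation}
For $y\in\Gamma$, let $w_y$ span the kernel of the matrix. Since $W$ contains no tensor of rank one, the images of the maps $w_y:V_2^*/y\to V_1$ form a rank two subbundle
\[
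\sG_0\cong\mathscr M^{-1}\otimes\TT_\Pi(-1)|_\Gamma\subset V_1\otimes\OO_\Gamma .
\]
For any rank two subbundle $\sG\subset V_1\otimes\OO_\Gamma$, put
\[
C(\sG)=\{(x,y):y\in\Gamma,\ x|_{\sG_y}=0\},\qquad I(\sG)=(V_2)^{m-3}\cap I_{C(\sG)}\subset\operatorname{Sym}V .
\]
Let $\Lambda=\{y=0\}\cong\pp^{m-1}$. Off $\Lambda$, the minors of $\varphi$ are locally generated by an equation of $\Gamma$ and the two components of $w_y(x)$. So $X\setminus\Lambda=C(\sG_0)$ as schemes, and $W\in\GG^\circ$.

At the generic point of $\Lambda$, the three rows $w(x)$ are independent. Eliminating them leaves an $(m-1)\times(m-3)$ matrix of linear forms in $y$, whose maximal minors have codimension three. By the Eagon--Northcott resolution, these $\binom{m-1}2$ minors are linearly independent, so they generate $(V_2)^{m-3}$. As $X$ has no embedded components, its saturated ideal is $I(\sG_0)$.

\emph{A flat family.} We claim that the bigraded Hilbert function of $I(\sG)$ is constant for $\sG$ near $\sG_0$. Let $\mathscr Q=(V_1\otimes\OO_\Gamma)/\sG$, and let $\mathscr K_i$ be the kernel of $S^iV_1\otimes\OO_\Gamma\to S^i\mathscr Q$. There is an exact sequence
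\[
0\to\Lambda^2\sG\otimes S^{i-2}V_1\to\sG\otimes S^{i-1}V_1\to\mathscr K_i\to0 .
\]
For $j\ge m-3$, the space $I(\sG)_{i,j}$ is the preimage of $H^0(\mathscr K_i(j))$ under the surjection $S^iV_1\otimes S^jV_2\to S^iV_1\otimes H^0(\OO_\Gamma(j))$. So we must show that $h^0(\mathscr K_i(j))$ is constant.

Tensoring (\ref{M}) with $\Omega_\Pi(1)$ and with $\Omega_\Pi$, we find for $\sG=\sG_0$ that
\[
h^0(\sG^*)=m,\qquad h^1(\sG^*)=0,\qquad h^0(\sG^*(-1))=0 .
\]
The map $V_1^*\to H^0(\sG_0^*)$ is injective, since the $w_y$ span $W$ and no $x\ne0$ is killed by all of $W$. So it is bijective. All of this persists near $\sG_0$.

Recall that $\omega_\Gamma=\OO_\Gamma(m-3)$. For $j\ge m-2$, Serre duality gives $H^1(\sG(j))=0$. Hence $H^1(\mathscr K_i(j))=0$, and $h^0(\mathscr K_i(j))$ is constant. For $j=m-3$, it gives $H^0(\sG(m-3))=0$, and identifies $H^0(\mathscr K_i(m-3))$ with the kernel of
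\[
H^0(\Lambda^2\sG^*)^*\otimes S^{i-2}V_1\xrightarrow{\ \mu\otimes1\ }\Lambda^2V_1\otimes S^{i-2}V_1\longrightarrow V_1\otimes S^{i-1}V_1 .
\]
Here $\mu$ is the transpose of the wedge product, and the second map is the Koszul differential. It suffices to show that $\mu$ is bijective at $\sG_0$.

Since $\deg\Lambda^2\sG^*=m(m-2)>2g-2$, the source and target of $\mu$ both have dimension $\binom m2$. The kernel of $\mu$ is $I(\sG_0)_{2,m-3}$. Twisted by $m-1$, the Eagon--Northcott resolution of $\mathcal I_X$ has the terms $\Omega^2_\pp(2)$, $W\otimes\Omega_\pp$ and $S^2W\otimes\OO_\pp(-2)$. Thus $h^0(\mathcal I_X(m-1))=m$. But $I(\sG_0)_{1,m-2}=H^0(\sG_0(m-2))$ already has dimension $m$. So $\ker\mu=0$, and the claim is proved.

\emph{Conclusion.} As $H^1(\sG_0^*)=0$, the Quot scheme of the subbundles $\sG$ is smooth at $\sG_0$, of dimension $\chi(\sG^*\otimes\mathscr Q)=m^2+4g-4$. We have obtained a flat family of distinct $\mathbb G_m$-invariant deformations of $X$ of this dimension.

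Suppose that $\rho$ is an open immersion near $W$. Then the members close to $X$ are of the form $X_{W'}$, with $W'$ close to $W$ and $\mathbb G_m$-invariant. Hence $W'\subset V_1\otimes V_2$. The first step then shows that $\sG$ is a twist of $\TT_\Pi(-1)|_\Gamma$ by a line bundle. Such subbundles depend on at most $g+m^2-1<m^2+4g-4$ parameters, a contradiction.

If $m=4$, then $\Sigma\subset\Lambda=\pp^3$ is the degeneracy curve of a general $3\times4$ matrix of linear forms, so $W\in\GG_1$. The point $X$ lies on the component $\mathcal H$, of dimension $\dim\GG$. If it were a smooth point of $\Hilb(\pp)$, the injective map $d\rho$ would be bijective near $W$. By Lemma \ref{etale}, $\rho$ would be an open immersion near $W$, which we have excluded.
\end{proof}

\subsection{Threefolds}

\begin{propo}\label{ex2}
Let $m=4$ and $n=2r\ge8$. There is $W\in\GG_1$ such that $\Hilb(\pp)$ is singular at $X_W$.
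\end{propo}

\begin{proof}
Let $\dim U=2$, $V_1=S^{r-1}U$ and $\dim V_2=r$. Choose a general linear map $f=(f_1,f_2):V_2^*\to(S^{r-2}U)^{\oplus2}$. Map $W=U\oplus U$ to $V_1\otimes V_2=\Hom(V_2^*,V_1)$ by
\[
(u_1,u_2)\longmapsto u_1f_1+u_2f_2 .
\]

\emph{The dimension of $X$.} The map $(g_1,g_2)\mapsto u_1g_1+u_2g_2$ has rank $r$ off the quadric $u_1\wedge u_2=0$ of $\mathbf P_{\rm sub}(W)=\pp^3$, and rank $r-1$ on it. As $f$ is general, the $r\times r$ matrices in $W$ are singular along a surface, have corank two at finitely many points, and never have larger corank. In particular $W$ embeds in $\Lambda^2V$. The corresponding skew-symmetric forms have twice these coranks, and $X$ is the union of their projectivized kernels. So $\dim X\le3$.

\emph{The dimension of $\Sigma$.} A point lies in $\Sigma$ if and only if it is killed by a pencil in $W$. Let $\Gamma\subset\mathbf P(V_1)$ be the rational normal curve of evaluations at the points $z\in\mathbf P(U)$. For $x\ne0$, the map $w\mapsto w(x)$ is the composition of $f^t$ with a map $W\to((S^{r-2}U)^{\oplus2})^*$. The latter has rank $2$ for $x\in\Gamma$ and rank $4$ otherwise. As $f$ is general, the composition has rank at least $3$ for all $x\notin\Gamma$, because $2(r-2)>r-1$. It has rank $2$ for all $x\in\Gamma$, because $r-1>1$. In the second case its kernel is $W_z=\{u_1(z)=u_2(z)=0\}$.

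The pencil $W_z$ kills $y$ only if $f(y)=0$, that is, $y=0$. So $\Sigma\cap\{x\ne0\}=\Gamma$. A point $(0,y)$ lies in $\Sigma$ only if $f_1(y)$ and $f_2(y)$ are linearly dependent. This condition has codimension $r-2$, so it defines a curve in $\mathbf P(V_2)$. Thus $W\in\GG_1$.

\emph{Extra normal fields.} On $\Gamma\cong\pp^1$, the sheaf $\sL$ has the quotient $\OO_{\pp^1}(1)^{\oplus2}$, with fibres $W_z^*$. The sheaf $\sS$ is the image of $\Lambda^2\sL\otimes S^{c-3}\sL$ in $\sL\otimes S^{c-2}\sL$. It therefore maps onto the analogous sheaf for this quotient, which is $\sS_0=\OO_{\pp^1}(c-1)^{\oplus(c-2)}$. Since $c=2r-4$ and $\deg\Gamma=r-1$, and since $\dim\Sigma=1$, we get a surjection
\[
H^1(\sS\otimes\kappa)\longrightarrow H^1(\sS_0\otimes\kappa)=H^1(\OO_{\pp^1}(-3))^{\oplus(c-2)}\ne0 .
\]

Our $\mathbb G_m$ lies in $\operatorname{SL}(V)$, and all the above constructions are equivariant for it. It acts trivially on $\Gamma$ and on $\sS_0$, and with non-zero weight on $\kappa|_\Gamma=\OO_\pp(-2)|_\Gamma$. By Proposition \ref{normal}, $H^0(\sR)$ contains a vector of non-zero weight.

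On the other hand, by (\ref{JF}) and (\ref{ss}), the group $H^1(\sF)$ is filtered by subquotients of direct sums of groups from Lemma \ref{bott}. As $n$ is even, those are trivial $\operatorname{SL}(V)$-modules. So $H^1(\sF)$ has weight zero, and the connecting map $H^0(\sR)\to H^1(\sF)$ is not injective. Hence
\[
h^0(\NN)>h^0(\sF)=\dim\GG .
\]
Since $X$ lies on the component $\mathcal H$, of dimension $\dim\GG$, it is a singular point of $\Hilb(\pp)$.
\end{proof}

\end{document}
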